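\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theor}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PC}{\mathbb PCurr}

\begin{document}

\title[Stabilizers and equivariant incompatibility]{The boundary of Outer
space and the space of currents: stabilizers and equivariant
incompatibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Kapovich and Lustig
that, for $k\ge 5$, no continuous map $\partial CV(F_k)\to\PC(F_k)$ is
equivariant or anti-equivariant with respect to $Out(F_k)$. We show that
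the stabilizer of one free splitting of $F_k$ fixes no projectivized
geodesic current. The argument applies for $k\ge 4$ and makes no use of
continuity.

We also extend the theorem for continuous maps to $k=3$, the smallest
rank in which it can hold.
\end{abstract}

\subjclass[2020]{Primary 20F65, Secondary 20E05, 20E36}
\keywords{free groups, geodesic currents, Outer space}

\maketitle

\section{Introduction}\label{intro}

Let $F$ be a free group of finite rank $k\ge 2$. Two compact spaces play
for $Out(F)$ the role that the Thurston boundary of Teichm\"uller space
plays for a mapping class group. One is the length-function boundary
$\partial CV(F)$ of the \emph{Outer space} of Culler and
Vogtmann~\cite{CV}. The other is the space $\PC(F)$ of projectivized
\emph{geodesic currents}~\cite{Ka}.

For a closed hyperbolic surface, Bonahon~\cite{Bo} realized the whole
Thurston compactification equivariantly inside the space of projectivized
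currents. For a free group, Kapovich and Nagnibeda~\cite{KN} showed that
Patterson-Sullivan currents give an equivariant embedding
$CV(F)\to\PC(F)$. At the boundary the analogy fails: by the main theorem
of Kapovich and Lustig~\cite{KL}, if $k\ge 5$ then no continuous map
$\partial CV(F)\to\PC(F)$ is equivariant or anti-equivariant. Here a map
$\tau$ is \emph{equivariant} if $\tau(\phi p)=\phi\tau(p)$, and
\emph{anti-equivariant} if $\tau(\phi p)=\phi^{-1}\tau(p)$, for all
points $p$ and all $\phi\in Out(F)$.

In this paper we derive their theorem directly from the definitions, in
the following stronger form:

\begin{theor}\label{A}
Let $F$ be free of finite rank $k\ge 4$. Then $\partial CV(F)$ contains a
point whose stabilizer in $Out(F)$ fixes no point of $\PC(F)$.
Consequently, no map $\partial CV(F)\to\PC(F)$, continuous or not, is
equivariant or anti-equivariant.
\end{theor}

A separate argument, which is not needed for Theorem~\ref{A}, lowers the
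rank once more:

\begin{theor}\label{B}
Let $F$ be free of rank $3$. Then no continuous map
$\partial CV(F)\to\PC(F)$ is equivariant or anti-equivariant.
\end{theor}

In rank two such a map does exist, see Remark~\ref{rem:sharp}. Since
$CV(F)$ is dense in its compactification and $\PC(F)$ is Hausdorff, a
continuous extension of an equivariant map is again equivariant. Thus we
obtain:

\begin{cor}
For $k\ge 3$, no equivariant map $CV(F)\to\PC(F)$ extends continuously to
$CV(F)\cup\partial CV(F)$. In particular, the Patterson-Sullivan
embedding does not.
\end{cor}

The proof in~\cite{KL}, which is the only earlier one that we know, is
dynamical. It uses the density of rational currents to analyze the
iterates of a Dehn twist on $\PC(F)$, and deduces that $\PC(F)$ has a
unique minimal set. This is combined with Guirardel's work~\cite{Gui} on
the minimal set in $\partial CV(F)$ to determine the image of each Dehn
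twist tree. The convergence theorem of Cohen and Lustig~\cite{CL} for
multi-twists then produces a discontinuity. None of these results is used
here.

The idea of the proof of Theorem~\ref{A} is as follows. Counting the
occurrences of one basis element $c$ in cyclic words defines a point of
$\partial CV(F)$. This point is fixed by every twist $x\mapsto xy$ with
$y\ne c^{\pm1}$. Given a two-letter word $xz$, the rank is large enough
to choose such a $y$ different from $x^{\pm1}$ and $z^{\pm1}$. The powers
of the twist move the cylinder of $xz$ into the cylinders of the words
$xy^nz$, which are disjoint subsets of one compact set. So a projectively
invariant current gives measure zero to every two-letter word, and
therefore vanishes.

The disjointness step is the classical argument behind Poincar\'e
recurrence. The idea of playing twists $x\mapsto xy$ with different $y$
against each other comes from the proof of the minimality theorem
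in~\cite[\S5]{KL}, and our Proposition~\ref{prop:wander} could also be
extracted from the computations in that section. What shortens the proof
is the passage to the stabilizer of a free splitting, together with a
direct proof of that proposition.

\section{Basic definitions}

This section fixes notation for standard objects; see~\cite{Ka} for
currents and~\cite{CV,CL} for Outer space.

\begin{conv}
We fix a free basis $A$ of $F$ and call the elements of $A^{\pm1}$
\emph{letters}. The boundary $\partial F$ is the Cantor set of infinite
reduced words. For a non-trivial reduced word $v$, those beginning with
$v$ form a closed-open set $U(v)$.

A \emph{line} is an ordered pair of distinct points of $\partial F$, or
equivalently an oriented bi-infinite geodesic in the Cayley tree. Its
\emph{label} is the bi-infinite reduced word read along this geodesic.
The space of lines is denoted $\partial^2F$. Every automorphism of $F$
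extends continuously to $\partial F$, and so acts on $\partial^2F$.
\end{conv}

\begin{defn}[Currents]
A \emph{geodesic current} is a positive Borel measure on $\partial^2F$
that is finite on compact sets and invariant under $F$ and under reversal
of lines. The space $Curr(F)$ of currents has the weak-$*$ topology, and
$\PC(F)$ is the quotient of $Curr(F)-\{0\}$ by positive scalars. The
formula $(\phi\nu)(S)=\nu(\phi^{-1}S)$ defines actions of $Out(F)$ on
both spaces.
\end{defn}

\begin{defn}[Cylinders]
For a reduced word $v$ with first letter $x$ and a current $\nu$, put
\[
Cyl(v):=\big(\partial F-U(x)\big)\times U(v),\qquad
(v;\nu):=\nu(Cyl(v)).
\]
The set $Cyl(v)$ is compact and open, so $(v;\nu)$ is finite and depends
continuously on $\nu$.
\end{defn}

\begin{rem}\label{rem:zero}
The lines whose label contains $v$ form the union of the countably many
$F$-translates of $Cyl(v)$. Hence $(v;\nu)=0$ if and only if the label of
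$\nu$-almost every line omits $v$. In particular, if $(xz;\nu)=0$ for all
reduced two-letter words $xz$, then $\nu=0$.
\end{rem}

\begin{defn}[Outer space]
The space $CV(F)\subset\mathbb P\R^F$ consists of the projective classes
$[\ell]$ of translation length functions of minimal, free and discrete
isometric actions of $F$ on $\R$-trees. Its \emph{boundary} is
$\partial CV(F)=\overline{CV(F)}-CV(F)$, with the closure taken in
$\mathbb P\R^F$. The group $Out(F)$ acts by
$\phi[\ell]=[\ell\circ\phi^{-1}]$.
\end{defn}

\begin{defn}[The length function $\ell_c$]
For $c\in A$ and $g\in F$, let $\ell_c(g)$ be the number of occurrences
of $c^{\pm1}$ in the cyclically reduced form of $g$.
\end{defn}

We have $[\ell_c]\in\partial CV(F)$. Indeed, give length $1$ to the
$c$-edges of the Cayley tree and length $\varepsilon$ to the others. As
$\varepsilon\to0$, the resulting length functions converge to $\ell_c$.
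This limit is non-zero and vanishes on $A-\{c\}$, so its class is not in
$CV(F)$. (It is the length function of the HNN-splitting of $F$ with
trivial edge group and vertex group $\langle A-\{c\}\rangle$.)

\section{Simple Dehn twists and their fixed currents}

\begin{defn}
For letters $x,y$ with $y\ne x^{\pm1}$, the \emph{simple Dehn twist}
$D_{x,y}$ is the automorphism of $F$ that sends $x$ to $xy$ and fixes all
letters other than $x^{\pm1}$.
\end{defn}

\begin{lem}\label{lem:words}
Let $D=D_{x,y}$ and $n\in\Z$. Then:
\begin{enumerate}
\item $\ell_c\circ D^n=\ell_c$ for every $c\in A$ with $c\ne y^{\pm1}$;
\item $D^nCyl(xz)\subseteq Cyl(xy^nz)$ for every letter
$z\notin\{x^{-1},y,y^{-1}\}$.
\end{enumerate}
\end{lem}

\begin{proof}
We claim that when $D^n$ is applied to a reduced word, or to a reduced
cyclic word, no letter other than $y^{\pm1}$ cancels. Consider a subword
$sy^mt$, where $m\in\Z$ and $s,t$ are letters other than $y^{\pm1}$.
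Applying $D^n$ adds $n$ to the exponent $m$ if $s=x$, and subtracts $n$
from it if $t=x^{-1}$. If $t=s^{-1}$, then $m\ne0$ and either both
changes occur or neither does, so the exponent stays non-zero. Thus
collecting the powers of $y$ already gives a reduced word. This proves
the claim, and with it (1).

By the claim, $D^n$ takes reduced words beginning with $x$ to reduced
words beginning with $x$, and those beginning with $xz$ to ones beginning
with $xy^nz$. Passing to limits gives $D^nU(x)\subseteq U(x)$ and
$D^nU(xz)\subseteq U(xy^nz)$. The first inclusion also holds for $-n$, so
$D^n$ preserves $U(x)$ and its complement. This proves (2).
\end{proof}

\begin{prop}\label{prop:wander}
If $D=D_{x,y}$ fixes $[\nu]\in\PC(F)$, then $(xz;\nu)=0$ for every letter
$z\notin\{x^{-1},y,y^{-1}\}$.
\end{prop}

\begin{proof}
Write $D^{-1}\nu=\lambda\nu$ with $\lambda>0$. The sets $Cyl(xy^nz)$,
$n\in\Z$, are pairwise disjoint subsets of $Cyl(x)$. Hence
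Lemma~\ref{lem:words}~(2) gives
\[
\sum_{n\in\Z}\lambda^n\,(xz;\nu)
=\sum_{n\in\Z}\nu\big(D^nCyl(xz)\big)\le (x;\nu)<\infty.
\]
Since $\sum_{n\in\Z}\lambda^n=\infty$ for every $\lambda>0$, we must have
$(xz;\nu)=0$.
\end{proof}

\section{Non-existence of equivariant maps}

\begin{proof}[Proof of Theorem~\ref{A}]
Choose $c\in A$, and suppose that the stabilizer of $[\ell_c]$ fixes some
$[\nu]\in\PC(F)$. Let $xz$ be any reduced two-letter word. As $k\ge4$,
there is an element $y\in A$ different from $c$, $x^{\pm1}$ and
$z^{\pm1}$. By Lemma~\ref{lem:words}~(1) the twist $D_{x,y}$ fixes
$[\ell_c]$, so it fixes $[\nu]$, and Proposition~\ref{prop:wander} gives
$(xz;\nu)=0$. Remark~\ref{rem:zero} now shows that $\nu=0$, a
contradiction.

If $\tau:\partial CV(F)\to\PC(F)$ were equivariant or anti-equivariant,
then every element fixing $[\ell_c]$ would fix $\tau([\ell_c])$. Hence
there is no such $\tau$.
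\end{proof}

The theorem of Kapovich and Lustig is now completely proved.

\section{The case of rank three}

\begin{conv}
In this section $A=\{a,b,c\}$. For $n\ge2$, let $\theta_n$ be the
automorphism that fixes $a$ and $b$ and satisfies
\[
\theta_n(c)=ca^{-n}b^{-n},\qquad\text{so that}\qquad
\theta_n^{-1}(c)=cb^na^n.
\]
\end{conv}

We need one limit of the kind studied in~\cite{CL}. It can be computed by
hand.

\begin{lem}\label{lem:limit}
We have $\lim_{n\to\infty}\theta_n[\ell_b]=[\ell_c]$ in $\partial CV(F)$.
\end{lem}

\begin{proof}
It suffices to prove that, for a reduced cyclic word $g$ of length less
than $n$,
\[
\ell_b(\theta_n^{-1}(g))=\ell_b(g)+n\,\ell_c(g),
\]
since then $\frac1n\,\ell_b\circ\theta_n^{-1}\to\ell_c$ pointwise. This is
clear if $\ell_c(g)=0$. Otherwise the letters $c^{\pm1}$ cut $g$ into
possibly empty words $w$ in $a^{\pm1},b^{\pm1}$. The automorphism
$\theta_n^{-1}$ multiplies $w$ on the left by $b^na^n$ if $w$ follows
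$c$, and on the right by $a^{-n}b^{-n}$ if $w$ precedes $c^{-1}$. We must
check that no letter $b^{\pm1}$ cancels.

Suppose that $w=a^iw'a^j$, where $w'$ begins and ends with letters
$b^{\pm1}$. Then $|i|,|j|<n$, so $w'$ is separated from the new powers of
$b$ by the non-trivial words $a^{n+i}$ and $a^{j-n}$. If instead $w=a^i$,
then $w$ becomes one of
\[
a^i,\qquad b^na^{n+i},\qquad a^{i-n}b^{-n},\qquad b^na^ib^{-n}.
\]
In the last case $w$ lies between $c$ and $c^{-1}$, so $i\ne0$. Finally,
each $w$ is either unchanged or replaced by a non-trivial word. So no
$c^{\pm1}$ cancels, and there is no further reduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Suppose first that $\tau:\partial CV(F)\to\PC(F)$ is continuous and
equivariant. Put $[\nu_b]=\tau([\ell_b])$ and $[\nu_c]=\tau([\ell_c])$.

By Lemma~\ref{lem:words}~(1), every twist $D_{x,y}$ with $y\in\{a,b\}$
fixes $[\nu_c]$. So by Proposition~\ref{prop:wander} we have
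$(xz;\nu_c)=0$ unless one of $x,z$ is $a^{\pm1}$ and the other is
$b^{\pm1}$. Thus the label of $\nu_c$-almost every line alternates
between letters $a^{\pm1}$ and letters $b^{\pm1}$. In the same way, the
label of $\nu_b$-almost every line alternates between $a^{\pm1}$ and
$c^{\pm1}$.

Consider the closed set
\[
Z:=\big\{[\nu]\in\PC(F): (a^ib^ja^m;\nu)=0
\text{ for all } i,j,m\in\{1,-1\}\big\}.
\]
The label of $\nu_c$-almost every line contains one of these eight words,
so $[\nu_c]\notin Z$.

On the other hand, apply $\theta_n$ to a label that alternates between
$a^{\pm1}$ and $c^{\pm1}$. No cancellation occurs, because $\theta_n(c)$
begins with $c$ and ends with $b^{-1}$. In the resulting label the
letters $b^{\pm1}$ appear only in blocks $b^{\pm n}$. Therefore
$\theta_n[\nu_b]\in Z$ for all $n\ge2$. By Lemma~\ref{lem:limit},
\[
[\nu_c]=\lim_{n\to\infty}\tau(\theta_n[\ell_b])
=\lim_{n\to\infty}\theta_n[\nu_b]\in Z,
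\]
a contradiction.

Now suppose that $\tau$ is anti-equivariant, and put
$[\nu]=\tau([\ell_c])$ and $D=D_{a,b}$. For every $\phi\in Out(F)$ we
have
\[
D^{-1}\phi^{-1}[\nu]=\tau(\phi D[\ell_c])=\tau(\phi[\ell_c])
=\phi^{-1}[\nu].
\]
Hence all conjugates of $D$ fix $[\nu]$. These include all the twists
$D_{x,y}$, as one sees by permuting and inverting the elements of $A$.
For every reduced word $xz$ there is a $y\in A$ different from $x^{\pm1}$
and $z^{\pm1}$, so $(xz;\nu)=0$ by Proposition~\ref{prop:wander}. Thus
$\nu=0$, which is again a contradiction.
\end{proof}

\section{Outlook}

\begin{rem}\label{rem:sharp}
By a theorem of Nielsen~\cite{Ni}, every automorphism of $F(a,b)$ sends
$aba^{-1}b^{-1}$ to a conjugate of itself or of its inverse. Let $\mu$ be
the counting measure on the axes of the conjugates of this commutator,
taken with both orientations. For $k=2$ the current $\mu$ is fixed by
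$Out(F)$, so the constant map to $[\mu]$ is continuous, equivariant and
anti-equivariant.

For $k=3$ the stabilizer of $[\ell_c]$ preserves the conjugacy class of
the vertex group $\langle a,b\rangle$, and hence fixes the corresponding
current $\mu$. This is why the proof of Theorem~\ref{B} has to look at
more than one point of $\partial CV(F)$.
\end{rem}

Our arguments do not decide how far the continuity assumption in
Theorem~\ref{B} can be relaxed.

\begin{quest}
For $k=3$, is there an equivariant Borel map
$\partial CV(F)\to\PC(F)$?
\end{quest}

\begin{thebibliography}{Gui}

\bibitem[Bo]{Bo} F.~Bonahon, \emph{The geometry of Teichm\"uller space
via geodesic currents}, Invent. Math. \textbf{92} (1988), 139--162.

\bibitem[CL]{CL} M.~Cohen and M.~Lustig, \emph{Very small group actions
on $\R$-trees and Dehn twist automorphisms}, Topology \textbf{34} (1995),
575--617.

\bibitem[CV]{CV} M.~Culler and K.~Vogtmann, \emph{Moduli of graphs and
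automorphisms of free groups}, Invent. Math. \textbf{84} (1986), 91--119.

\bibitem[Gui]{Gui} V.~Guirardel, \emph{Dynamics of $Out(F_n)$ on the
boundary of outer space}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33}
(2000), 433--465.

\bibitem[Ka]{Ka} I.~Kapovich, \emph{Currents on free groups}, in:
Topological and Asymptotic Aspects of Group Theory, Contemp. Math.
\textbf{394}, Amer. Math. Soc., 2006, 149--176.

\bibitem[KL]{KL} I.~Kapovich and M.~Lustig, \emph{The actions of
$Out(F_k)$ on the boundary of Outer space and on the space of currents:
minimal sets and equivariant incompatibility}, Ergodic Theory Dynam.
Systems \textbf{27} (2007), 827--847; arXiv:math/0605548.

\bibitem[KN]{KN} I.~Kapovich and T.~Nagnibeda, \emph{The
Patterson-Sullivan embedding and minimal volume entropy for outer space},
Geom. Funct. Anal. \textbf{17} (2007), 1201--1236.

\bibitem[Ni]{Ni} J.~Nielsen, \emph{Die Isomorphismen der allgemeinen,
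unendlichen Gruppe mit zwei Erzeugenden}, Math. Ann. \textbf{78} (1917),
385--397.

\end{thebibliography}

\end{document}
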